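# Tilting modules and simple exotic sheaves: a proof by Hermitian linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov proved that the Arkhipov–Bezrukavnikov–Ginzburg functor matches simple exotic sheaves on the Springer resolution with indecomposable tilting modules for a quantum group at a root of unity. We give a proof that uses no constructible sheaves, no purity theorem and no prior knowledge of tilting characters. Its main step is a short induction showing that certain Hermitian forms are definite.

## 1. The theorem and its earlier proofs

### Setting

Let $G$ be a complex semisimple adjoint group, with root lattice $\Lambda$, Weyl group $W_f$ and negative Borel subgroup $B$. Let $q$ be a primitive $l$-th root of unity. We assume that $l$ is odd, greater than the Coxeter number, and prime to 3 if $G$ has a factor of type $G_2$. Let $U$ be Lusztig's quantum group at $q$, and let $\mathcal C$ be the principal block of its finite-dimensional modules of type 1.

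The group $W=W_f\ltimes\Lambda$ acts on $\Lambda\otimes\mathbb R$, with $t_\lambda$ translating by $l\lambda$. Its simple reflections are the reflections in the walls of the alcove containing $\rho$. Put $w\cdot\nu=w(\nu+\rho)-\rho$.

Let $w_\lambda$ be the shortest element of $W_ft_\lambda$, and let $X=\{w_\lambda:\lambda\in\Lambda\}$. Let $\delta_\lambda$ be the least length of an element of $W_f$ making $\lambda$ dominant. Then $t_\lambda=uw_\lambda$ with $u\in W_f$ and $\ell(u)=\delta_\lambda$. For $x\in X$, write $L_x,\Delta_x,\nabla_x,T_x$ for the simple, Weyl, dual Weyl and indecomposable tilting modules of highest weight $x\cdot0$.

Let $\mathcal D=D^b\mathrm{Coh}^{G\times\mathbb G_m}(G\times_B\mathfrak n)$, with grading shift $(1)$ and line bundles $\mathcal O_\lambda$. Linear functions on $\mathfrak n$ have degree 2. Thus
$$\operatorname{Hom}(\mathcal O_\lambda,\mathcal O_\mu(2j)[i])=H^i(B,S^j\mathfrak n^*\otimes\mathbb C_{\mu-\lambda})=H^i\big((\wedge^\bullet\mathfrak n^*\otimes S^j\mathfrak n^*)_{\lambda-\mu}\big),\tag{1}$$
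and odd twists give zero.

Put $\{1\}=(-1)[1]$. The algebraic part of [ABG] (see its §1.4) constructs a triangulated functor $\Psi:\mathcal D\to D^b\mathcal C$ with
$$\Psi(F(1))=\Psi(F)[1],\qquad \Psi\mathcal O_\lambda=R\mathrm{Ind}(l\lambda),\qquad \bigoplus_n\operatorname{Hom}(F,F'\{n\})\xrightarrow{\sim}\operatorname{Hom}(\Psi F,\Psi F').\tag{2}$$

We recall the definition of exotic sheaves. Refine the Bruhat order $<$ on $X$ to a total order $\prec$ of type $\mathbb N$. Let $\mathcal D_{\preceq x}$ be generated by the $\mathcal O_\mu(n)$ with $w_\mu\preceq x$, and define $\mathcal D_{\prec x}$ likewise.

The line bundles generate $\mathcal D$ [B1], and they form a graded exceptional collection by (1). So $\mathcal D_{\prec x}$ is admissible [BK]. For $x=w_\lambda$, the quotient $\mathcal D_{\preceq x}/\mathcal D_{\prec x}$ is the derived category of graded vector spaces, with generator $\mathcal O_\lambda$. The *exotic $t$-structure* is glued from the standard $t$-structures on these quotients.

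The simple objects of its heart are the $E_\lambda(n)$, where $E_\lambda$ is the intermediate extension of $\mathcal O_\lambda$. Let $\tilde\Delta_x$ and $\tilde\nabla_x$ be the lifts of $\mathcal O_\lambda(\delta_\lambda)$ from the quotient that are respectively left and right orthogonal to $\mathcal D_{\prec x}$. The usual characterization of intermediate extensions [BBD, 1.4.24] reads as follows.

**(E)** Let $E\in\mathcal D_{\preceq x}$ be isomorphic to $\tilde\Delta_x$ modulo $\mathcal D_{\prec x}$. Then $E\cong E_\lambda(\delta_\lambda)$ if and only if
$$\operatorname{Hom}(\tilde\Delta_y,E(k)[i])=0=\operatorname{Hom}(E,\tilde\nabla_y(k)[i])\qquad\text{for all }y\prec x,\ k\in\mathbb Z,\ i\le0.$$

> **Main Theorem** (Bezrukavnikov [B2, Theorems 2 and 3]). For every $\lambda\in\Lambda$,
> $$\Psi(E_\lambda(\delta_\lambda))\cong T_{w_\lambda}.$$

It follows that $\Psi(E_\lambda(n))\cong T_{w_\lambda}[n-\delta_\lambda]$. So every simple exotic sheaf goes to a shifted indecomposable tilting module, and every indecomposable tilting module comes from exactly one simple exotic sheaf. The applications to cohomology and to Humphreys' conjecture are deduced from this theorem in [B2, §3.2]; we do not repeat that deduction.

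### Earlier proofs

The proof in [B2] rests on a Positivity Lemma. That lemma uses the Arkhipov–Bezrukavnikov equivalence [AB] with $\ell$-adic sheaves on the dual affine flag variety, which is built from Gaitsgory's central sheaves. It also uses a computation of Frobenius weights and the purity theorem of [BBD].

The simplest later proof I know is due to Achar, Hardesty and Riche [AHR, §1.5 and Theorem 3.9]; see also [AH]. They replace the Positivity Lemma by parity arguments and so avoid [AB]. Their approach uses the affine braid group action on $\mathcal D$, and it still invokes derived equivalences with constructible sheaves.

### What is new

The proof below uses (2), textbook facts about $U$, and Bernstein's presentation of the affine Hecke algebra. Its only geometric computation is (1). It needs no comparison functor other than $\Psi$, which occurs in the statement.

The new step is Theorem 4. We equip tilting coresolutions of Weyl modules with Hermitian forms for which $dd^*+d^*d$ is central and nilpotent. On multiplicity spaces this gives
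$$\langle d^*a,d^*a\rangle=-\langle da,da\rangle,$$
so definiteness in degree 2, known by induction, forces definiteness in degree 0. This identity replaces purity.

Theorem 4 yields Soergel's character formula for tilting modules, originally proved through Kac–Moody algebras [S1, S2]. An Euler characteristic calculation then gives the Main Theorem.

Several ideas are borrowed.

- Our complexes are analogues of Rouquier's. Elias and Williamson [EW1, §6] put forms with alternating signs on Rouquier complexes and factor a Lefschetz operator through the first differential. We need neither their hard Lefschetz theorem nor their deformation of Lefschetz operators.
- The relations (3) below are modelled on Soergel calculus [EW2].
- Hermitian structures at $|q|=1$ were used by Kirillov and by Wenzl [W].
- Gruber [G1] computed minimal tilting coresolutions using the Kazhdan–Lusztig equivalence. We argue in the opposite direction, from coresolutions to characters.
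- Lemma 7 is a form of the well-known $K$-theoretic model of the antispherical module [CG].

## 2. Standard facts about $U$

General references are [APW], [A1] and [J, II.7, II.E, II.H]; there is a summary in [G2, §1]. Let $\mathcal T$ be the category of tilting modules in $\mathcal C$. Short roots have squared length 2.

**(Q1) Highest weight structure.** The category $\mathcal C$ is a highest weight category for the Bruhat order on $X$. This is strong linkage [A2], together with the equality of the linkage and Bruhat orders [AR, Lemma 10.1]. Hence $\Delta_x$ has a finite tilting coresolution with $T_x$ in degree 0 and only summands $T_y$, $y<x$, in positive degrees. Bounded complexes in $\mathcal T$ that are isomorphic in $D^b\mathcal C$ are homotopy equivalent.

**(Q2) Weak Borel–Weil** ([APW]; [ABG, §3.5]). The module $L_{w_\lambda}$ occurs exactly once in the cohomology of $R\mathrm{Ind}(l\lambda)$, in degree $\delta_\lambda$. All other composition factors are $L_y$ with $y<w_\lambda$.

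**(Q3) Wall-crossing.** For a simple reflection $s$, choose an integral weight $\mu_s$ such that $\mu_s+\rho$ lies in the closed fundamental alcove and has stabilizer $\{e,s\}$. Let $V$ be the indecomposable tilting module with extremal weight $\mu_s$. With $\mathrm{pr}$ denoting projection to a linkage class, put
$$\pi M=\mathrm{pr}_{\mu_s}(V\otimes M),\qquad \Theta_sM=\mathrm{pr}_0(V^*\otimes\pi M).$$
The functor $\Theta_s$ is exact and preserves $\mathcal T$. Evaluation induces the counit $\epsilon:\Theta_s\to\mathrm{id}$ of an adjunction.

- If $xs\notin X$, then $xs>x$ and $\pi\Delta_x=0$.
- If $xs\in X$, then $\pi\Delta_x$ is the Weyl module of highest weight $x\cdot\mu_s$, and $\Theta_s\Delta_x$ has Weyl factors $\Delta_x$ and $\Delta_{xs}$. If also $xs>x$, then $\epsilon:\Theta_s\Delta_x\to\Delta_x$ is onto with kernel $\Delta_{xs}$.

Consequently, every summand $T_y$ of $\Theta_sT_x$ has $\ell(y)\le\ell(x)$, except for exactly one copy of $T_{xs}$ when $x<xs\in X$.

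**(Q4) Deformation** (see [HW] and [L2, Ch. 32]). Put $A=\mathbb C[[\hbar]]$ and $\mathbf q=qe^{\sqrt{-1}\hbar}$. Tilting modules lift uniquely to $A$-free modules for the quantum group at $\mathbf q$. The Hom spaces between lifts are free and commute with reduction modulo $\hbar$. In particular, morphisms and the linkage decomposition lift, and indecomposable lifts have local endomorphism rings.

Over $\mathbb C((\hbar))$, the *generic fibre*, modules are semisimple and Weyl modules are simple. The ribbon twist is defined over $A$. It acts on the Weyl module of highest weight $\nu$ by $\mathbf q^{|\nu+\rho|^2-|\rho|^2}$. The quantum dimension of that module is
$$\prod_{\alpha>0}\frac{\mathbf q^{(\nu+\rho,\alpha)}-\mathbf q^{-(\nu+\rho,\alpha)}}{\mathbf q^{(\rho,\alpha)}-\mathbf q^{-(\rho,\alpha)}}.$$

## 3. Hermitian forms and wall-crossing

Let complex conjugation fix $\hbar$, so that $\bar{\mathbf q}=\mathbf q^{-1}$. Let $i\mapsto i'$ be the diagram automorphism $-w_0$. The rules
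$$(\mathsf E_i^{(r)})^*=\mathsf E_{i'}^{(r)},\qquad(\mathsf F_i^{(r)})^*=\mathsf F_{i'}^{(r)},\qquad \mathsf K_i^*=\mathsf K_{i'}$$
respect the defining relations and define a conjugate-linear anti-involution of the quantum group, over $A$ and over $\mathbb C$. It commutes with the coproduct, as one sees on generators.

A *Hermitian module* is a module with a perfect Hermitian form, linear in the second variable, such that $\langle ua,b\rangle=\langle a,u^*b\rangle$. The form need not be definite. Tensor products of Hermitian modules are Hermitian, and morphisms have adjoints.

The conjugate dual of a module is a module through $*$. Its weights are obtained by applying $w_0$, so it has the same character. This duality therefore fixes simple modules, exchanges Weyl and dual Weyl modules, and fixes tilting modules. In particular, distinct linkage classes are orthogonal in a Hermitian module.

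It also follows that an indecomposable tilting module, over $\mathbb C$ or $A$, has a perfect invariant sesquilinear form. Write this form as $\phi_1+\sqrt{-1}\phi_2$ with $\phi_1,\phi_2$ invariant and Hermitian. The endomorphism ring is local, so one of the two is perfect. Thus the module has a Hermitian structure.

Fix such a structure on the lift of $V$. Let $\mathsf S$ be the antipode and $g=\mathsf K_{2\rho}^{\pm1}$ the group-like element with $\mathsf S^2(u)=gug^{-1}$. Note that $g^*=g$. For $a\in V$ put $a^\flat=\langle a,-\rangle\in V^*$, and define
$$\langle a^\flat,b^\flat\rangle=\langle b,ga\rangle.$$
This form on $V^*$ is invariant, because $ua^\flat=(\mathsf S(u)^*a)^\flat$ and $\mathsf S(u)^*=\mathsf S^{-1}(u^*)$. The adjoint of evaluation is $1\mapsto\sum e^j\otimes g^{-1}e_j$, where $e_j$ and $e^j$ are dual bases.

For Hermitian $T$, the module $\Theta_sT$ is an orthogonal summand of $V^*\otimes V\otimes T$, and so is Hermitian. The functor $\Theta_s$ respects adjoints, orthogonal sums and changes of sign of the form. The adjoint $\epsilon^*:\mathrm{id}\to\Theta_s$ is natural and does not depend on the form on $T$.

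**Proposition 1.** After possibly negating the form on $V^*$, one can multiply $\epsilon$ by a self-adjoint automorphism of $\mathrm{id}_{\mathcal T}$ to obtain $m:\Theta_s\to\mathrm{id}$ with the following property. There are natural endomorphisms $z_w$ of $\mathrm{id}_{\mathcal T}$, indexed by $w\in W$ and nilpotent on each module, such that for all $w$ and $s$
$$z_{ws}=z_w+c\,mm^*\ \text{ on }T,\qquad z_{ws}=\Theta_s(z_w)+c\,m^*m\ \text{ on }\Theta_sT.\tag{3}$$
Here $c=c(w,s)$ is real, positive if $ws>w$ and negative if $ws<w$.

*Proof.* We work over $A$ and reduce modulo $\hbar$ at the end. For $x\in X$ put $p_x=x^{-1}(0)\in l\Lambda$. Then $p_{xs}=sp_x$, and $x(\xi)=u(\xi-p_x)$ for some $u\in W_f$.

Call a function $f(p)$ *realized* if the operator acting by $f(p_x)$ on each generic $\Delta_x$-isotypic component preserves the lift of every object of $\mathcal T$. Such an operator is natural. Realized functions form an $A$-algebra. This algebra is closed under pointwise $\hbar$-adic limits, since lattices are closed.

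*The map $m$.* The map $\epsilon\epsilon^*$ is the partial quantum trace of $\mathrm{pr}_{\mu_s}$. It therefore acts on the generic $\Delta_x$ by $\dim_{\mathbf q}\pi\Delta_x/\dim_{\mathbf q}\Delta_x$. Write $q=e^{\sqrt{-1}\varphi}$ and $\xi_s=\mu_s+\rho$. Since $q^{(p_x,\alpha)}=1$, (Q4) shows that $\epsilon\epsilon^*$ realizes
$$\beta_s(p)=\prod_{\alpha>0}\frac{\sin\big(\varphi\,(\xi_s,\alpha)+\hbar\,(\xi_s-p,\alpha)\big)}{\sin\big(\varphi\,(\rho,\alpha)+\hbar\,(\rho-p,\alpha)\big)}.$$

Let $R$ be the ring of real power series in $\hbar$ and the coordinates of $\hbar p$. Let $h_s(p)$ be the signed distance to the wall of $s$, positive at $\rho$. The point $\rho$ lies on no reflecting hyperplane, and $\xi_s$ lies on exactly one. By the assumptions on $l$, all the sines are therefore units of $R$, except for one in the numerator. Hence
$$\beta_s=u_s\,\hbar h_s,\qquad u_s\in R^\times.$$

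The $h_s$ with $s\in W_f$ form a basis of the linear forms. So $\hbar$ and the $\beta_s$ generate the maximal ideal of $R$, and every element of $R$ is a real power series in them. Thus every element of $R$ is realized. Modulo $\hbar$, it acts on each module as a real polynomial in the commuting nilpotent operators $\epsilon\epsilon^*$, so it is self-adjoint.

Negating the form on $V^*$ negates $\epsilon\epsilon^*$. We may thus assume that $\epsilon\epsilon^*=u_s\hbar h_s$ with $u_s(0)>0$. Put $m=u_s^{-1/2}\epsilon$. Then $mm^*=\hbar h_s$.

*The maps $z_w$.* The integer $|p_x-\rho|^2-|\rho|^2$ is divisible by $l$. So the twist acts on $\Delta_x$ by $\exp\big(\sqrt{-1}\hbar(|p_x-\rho|^2-|\rho|^2)\big)$. Taking its logarithm shows that $\hbar|p-\rho|^2$ is realized. The function
$$z_w(p)=\hbar\,|p-w^{-1}\rho|^2$$
differs from it by an element of $R$, so it is realized too. Its values lie in $\hbar A$, so it is nilpotent modulo $\hbar$.

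*The relations.* Euclidean geometry gives
$$z_{ws}(sp)=z_w(p),\qquad z_{ws}(p)-z_w(p)=c\,\hbar h_s(p),\qquad\text{where } c=4h_s(w^{-1}\rho).$$
This $c$ has the stated sign, and the first relation in (3) follows.

It suffices to check the second relation on the generic module $\Theta_s\Delta_x$, which is $0$ or $\Delta_x\oplus\Delta_{xs}$. On these two summands:

- $z_{ws}$ acts by $z_{ws}(p_x)$ and $z_w(p_x)$;
- $\Theta_s(z_w)$ acts by $z_w(p_x)$ on both;
- $m^*m$ acts by $\hbar h_s(p_x)$ and $0$.

This proves the second relation. ∎

## 4. Definiteness

### Multiplicity spaces

Fix a Hermitian structure on each $T_y$, and write $-T_y$ for the same module with the form negated. For $T\in\mathcal T$ put
$$[T]_y=\operatorname{Hom}(T_y,T)\big/\{f:\ f'f\text{ is nilpotent for all }f':T\to T_y\}.$$
This is an additive functor of $T$, and its dimension is the multiplicity of $T_y$ in $T$. Nilpotent natural endomorphisms of $\mathrm{id}_{\mathcal T}$, such as $z_w$ and $mm^*$, act on it by zero.

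If $T$ is Hermitian, let $\langle f,f'\rangle$ be the image of $f^*f'$ in the residue field $\mathbb C$ of $\operatorname{End}(T_y)$. This is a **nondegenerate** Hermitian form on $[T]_y$, and the functor $[-]_y$ respects adjoints.

If $\langle f,f\rangle\neq0$, we can replace $f$ by $f(\pm f^*f)^{-1/2}$ to get $f^*f=\pm1$, and then split off its image. So every Hermitian $T\in\mathcal T$ is an orthogonal sum of modules $\pm T_y$.

Call $T$ *polarized of weight $n$* if it is an orthogonal sum of modules $(-1)^kT_y$ with $\ell(y)=n-2k$. Equivalently, $[T]_y$ is zero when $n-\ell(y)$ is odd, and is definite of sign $(-1)^{(n-\ell(y))/2}$ otherwise. The zero space counts as definite of either sign.

**Lemma 2.** If $ys<y$, then $m:\Theta_sT_y\to T_y$ is split surjective and $\Theta_sT_y\cong T_y^{\oplus2}$. Every summand $T_y$ of a module $\Theta_sT$ satisfies $ys<y$.

*Proof.* Let $M=\Theta_sT$. By the triangle identity for the adjunction, $m$ is split surjective on $M$. By naturality, the same holds on each summand $T_y$ of $M$. So in
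$$[T_y]_y\xrightarrow{m^*}[\Theta_sT_y]_y\xrightarrow{m}[T_y]_y$$
the second map is onto, its adjoint is injective, and the composite is zero. Hence $T_y^{\oplus2}$ is a summand of $\Theta_sT_y$.

By (Q3), $\dim\Theta_sM=2\dim M$. So $\Theta_sT_y\cong T_y^{\oplus2}$ for every summand $T_y$ of $M$. Comparing Weyl factors shows that this forces $ys<y$. Conversely, if $ys<y$, then $T_y$ is a summand of $\Theta_sT_{ys}$. ∎

A bounded complex of Hermitian modules in $\mathcal T$ *has Laplacian $z$* if $dd^*+d^*d=z$.

**Lemma 3.** Let $C$ have Laplacian $z=z_w$, and let $r_y^i$ be the rank of $d^*d$ on $[C^i]_y$. Then $C$ is the orthogonal sum of a contractible complex and a complex $C'$ with Laplacian $z$, where
$$\dim[C'^{\,i}]_y=\dim[C^i]_y-r_y^{i-1}-2r_y^i-r_y^{i+1}.$$

*Proof.* Suppose $r_y^i>0$. Choose $f:T_y\to C^i$ such that $\gamma=f^*d^*df$ is invertible. Consider the maps
$$d^*f:T_y\to C^{i-1},\qquad(f,\ d^*df):T_y^{\oplus2}\to C^i,\qquad df:T_y\to C^{i+1}.$$
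Their Gram matrices are
$$zf^*f-\gamma,\qquad\begin{pmatrix}f^*f&\gamma\\ \gamma&z\gamma\end{pmatrix},\qquad\gamma.$$
These are invertible, since $z$ is nilpotent. So the three maps embed their sources as orthogonal summands.

The sum $K$ of the images is stable under $d$ and $d^*$, because $dd^*f=fz-d^*df$ and $dd^*df=dfz$. It is contractible, as one sees by using $(f,dd^*f)$ to parametrize $K^i$. On the multiplicity spaces of $K$, the operator $d^*d$ has rank one in degree $i$ and is zero elsewhere.

The complement $K^\perp$ is also stable under $d$ and $d^*$. Replace $C$ by $K^\perp$ and repeat. ∎

### The induction

**Theorem 4.** The signs of the forms on the $T_y$ can be chosen so that the following hold for every $x\in X$.

- **(a)** There is a complex $F_x\simeq\Delta_x$ with Laplacian $z_x$ such that $F_x^i$ is polarized of weight $\ell(x)-i$.
- **(b)** If $xs>x$, whether or not $xs\in X$, then $\Theta_sT_x$ is polarized of weight $\ell(x)+1$.

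For a complex as in (a), the differential on $[F_x]_y$ vanishes by parity. So $[F^i_x]_y=H^i([F_x]_y)$ can be computed from any homotopy equivalent complex. By (Q1), $F_x$ lives in degrees $\ge0$, we have $F_x^0=T_x$, and the other terms involve only $T_y$ with $y<x$.

*Proof.* Take $F_e=T_e=\mathbb C$, on which $z_e=0$. Assume that the signs are fixed and (a) holds in lengths $\le n$, and that (b) holds in lengths $<n$. Let $\ell(x)=n$ and $xs>x$. Write $F=F_x$, $\Theta=\Theta_s$ and $c=c(x,s)>0$.

**Step 1: the cone.** Define a complex $C$ by the orthogonal sums
$$C^i=\Theta F^i\oplus F^{i-1},\qquad D(a,b)=(da,\ \sqrt c\,ma-db).$$
Then $D^*(a,b)=(d^*a+\sqrt c\,m^*b,\ -d^*b)$. The cross terms in $DD^*+D^*D$ cancel, because $m$ and $m^*$ are natural. The diagonal terms are $\Theta(z_x)+c\,m^*m$ and $z_x+c\,mm^*$. By (3), $C$ has Laplacian $z_{xs}$. By (Q3),
$$C\simeq\Delta_{xs}\ \text{ if }xs\in X,\qquad C\simeq\Delta_x[-1]\ \text{ otherwise.}\tag{4}$$

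All summands $T_y$ of $C$ have $\ell(y)\le n$, except for one copy of $T_{xs}$ in $C^0$ when $xs\in X$. Fix $y$ with $\ell(y)\le n$ and put $M^i=[C^i]_y$. On $M$ we have $DD^*+D^*D=0$. Hence
$$\langle D^*a,D^*a\rangle=-\langle Da,Da\rangle,\qquad(D^*D)^2=0.\tag{5}$$
In particular, the self-adjoint operator $D^*D$ vanishes on $M^i$ whenever $M^i$ is definite.

Call $i$ *good* if $n+1-i-\ell(y)$ is an even number $2k$, and then put $\sigma_i=(-1)^k$. Otherwise call $i$ *bad*.

**Step 2: positive degrees.** Split $F^i=F^i_+\oplus F^i_-$ orthogonally, where $F^i_+$ collects the summands $T_u$ with $us>u$ and $F^i_-$ those with $us<u$. Put $\nu_i=\dim[F^i_-]_y$. This is zero for good $i$ and for $i=0$.

For $i\ge1$, the induction hypothesis shows that $\Theta F^i_+\oplus F^{i-1}$ is polarized of weight $n+1-i$. By Lemma 2, $\Theta F^i_-\cong(F^i_-)^{\oplus2}$. So for $i\ge1$:

- if $i$ is good, $M^i$ is definite of sign $\sigma_i$;
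- if $i$ is bad, $M^i=[\Theta F^i_-]_y$ has dimension $2\nu_i$.

**Step 3: degree zero.** By (4) and (Q1), $H^0(M)=0$. So $D:M^0\to M^1$ is injective, and every element of $M^0$ has the form $D^*a$ with $a\in M^1$.

If 0 is good, then so is 2, and $\sigma_2=-\sigma_0$. By (5),
$$\sigma_0\langle D^*a,D^*a\rangle=\sigma_2\langle Da,Da\rangle\ge0.$$
The form on $M^0$ is thus semidefinite. It is nondegenerate, so it is definite of sign $\sigma_0$.

If 0 is bad, then $M^1$ is definite, so $D^*D=0$ on $M^1$. By (5), the form on $M^0$ vanishes. Hence $M^0=0$.

So the conclusions of Step 2 also hold for $i=0$. Since $C^0=\Theta T_x$, this proves (b) for $x$, apart from the sign of the summand $T_{xs}$.

**Step 4: reducing the cone.** We claim that $D^*D$ has rank $\nu_i$ on $M^i$. For good $i$, both numbers are zero.

For bad $i$, the space $M^{i+1}$ is definite, so $D^*D$ and $D$ have the same rank on $M^i$. This rank is at least $\nu_i$, because $m$ maps $M^i$ onto $[F^i_-]_y$ by Lemma 2. It is at most $\nu_i$, because $D^*D$ has square zero on a space of dimension $2\nu_i$. This proves the claim.

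Lemma 3 now gives an orthogonal summand $C'\simeq C$ with Laplacian $z_{xs}$. In the split Grothendieck group,
$$[C'^{\,i}]=[\Theta F^i_+]+[F^{i-1}]-[F^{i-1}_-]-[F^{i+1}_-].\tag{6}$$
The space $[C'^{\,i}]_y$ is zero for bad $i$, and is a subspace of the definite space $M^i$ for good $i$. So $C'^{\,i}$ is polarized of weight $n+1-i$, again apart from the sign of $T_{xs}$.

**Step 5: the new signs.** For each $w\in X$ of length $n+1$, choose one factorization $w=xs$ as above. Put $F_w=C'$, and choose the sign on $T_w$ that makes $[F^0_w]_w$ positive. This gives (a) in length $n+1$.

To finish (b), we must show that the line $[\Theta_tT_{wt}]_w$ is positive for *every* simple reflection $t$ with $wt<w$. On $F^0_w=T_w$ we have $d^*d=z_w$. Apply $\Theta_t$ and use (3), noting that $c(w,t)<0$. For $a\in[\Theta_tT_w]_w$ we get
$$\langle da,da\rangle=|c(w,t)|\,\langle ma,ma\rangle.$$
By Lemma 2, the right side is positive for some $a$. So $[\Theta_tF^1_w]_w$ contains a positive vector.

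By (Q3), only the summands $T_{wt}$ of $F^1_w$ contribute to this space. They all carry the sign $+$, since $F^1_w$ has weight $\ell(wt)$. The space is therefore an orthogonal sum of copies of $[\Theta_tT_{wt}]_w$, and this line is positive. ∎

## 5. Characters

Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathbb Z[v^{\pm1}]$, with standard basis $H_w$ and quadratic relation $(H_s+v)(H_s-v^{-1})=0$. Put $b_s=H_s+v$. The antispherical right module $\mathsf N$ has basis $N_x=N_eH_x$, $x\in X$, and [S1, §3]
$$N_xb_s=\begin{cases}N_{xs}+vN_x&\text{if }x<xs\in X,\\ N_{xs}+v^{-1}N_x&\text{if }xs<x,\\ 0&\text{if }xs\notin X.\end{cases}\tag{7}$$
Its bar involution is the unique additive map that inverts $v$, fixes $N_e$ and commutes with all $b_s$. We have $\bar N_x\in N_x+\sum_{y<x}\mathbb Z[v^{\pm1}]N_y$.

**Corollary 5** (Soergel's formula). There are bar-invariant elements $\tau_x=\sum_{y\le x}n_{yx}N_y$ such that $n_{xx}=1$, $n_{yx}\in v\mathbb Z[v]$ for $y<x$, and $n_{yx}(1)=(T_x:\Delta_y)$.

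*Proof.* Define the $\tau_y$ by the unitriangular system
$$N_x=\sum_i(-v)^i\,\tau(F^i_x),\qquad\text{where }\tau(T)=\sum_y\dim[T]_y\,\tau_y.$$
Inverting the system gives the condition on degrees. Setting $v=1$ gives the multiplicities, since $F_x\simeq\Delta_x$. It remains to prove bar-invariance.

Define a linear operator $b'_s$ on $\mathsf N$ by
$$\tau_yb'_s=(v+v^{-1})\tau_y\ \text{ if }ys<y,\qquad\tau_yb'_s=\tau(\Theta_sT_y)\ \text{ if }ys>y.$$
Let $xs>x$. Apply $\tau$ to (6), multiply by $(-v)^i$ and sum over $i$. The right side becomes $N_x(b'_s-v)$. By (4) and the parity remark after Theorem 4, the left side becomes $N_{xs}$ if $xs\in X$, and $-vN_x$ otherwise. So $N_xb'_s=N_xb_s$.

By Lemma 2, $(b'_s)^2=(v+v^{-1})b'_s$. When $xs\in X$, it follows that $N_{xs}b'_s=v^{-1}N_xb'_s=N_{xs}b_s$. Thus $b'_s=b_s$.

So the matrix of $b_s$ in the basis $\tau_y$ is invariant under $v\mapsto v^{-1}$. The involution that inverts $v$ and fixes every $\tau_y$ therefore commutes with every $b_s$. It fixes $N_e=\tau_e$, so it is the bar involution. ∎

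## 6. Proof of the Main Theorem

**Lemma 6.** We have $\Psi\tilde\Delta_x\cong\Delta_x$ and $\Psi\tilde\nabla_x\cong\nabla_x$. There is an object $\tilde T_x\in\mathcal D_{\preceq x}$, isomorphic to $\tilde\Delta_x$ modulo $\mathcal D_{\prec x}$, with $\Psi\tilde T_x\cong T_x$.

*Proof.* Let $\mathcal E\subset D^b\mathcal C$ be generated by the $L_y$ with $y\prec x$. By (Q2) and induction, $\Psi\mathcal D_{\prec x}$ generates $\mathcal E$. So by (2) and (Q2), $\Psi\tilde\Delta_x$ is left orthogonal to $\mathcal E$ and isomorphic to $L_x$ modulo $\mathcal E$. These two properties characterize $\Delta_x$. The argument for $\nabla_x$ is the same, with right orthogonals.

To lift $T_x$ we follow Ringel's construction. Choose a filtration $\Delta_x=M_0\subset M_1\subset\dots\subset T_x$ with $M_j/M_{j-1}=\Delta_{y_j}\otimes V_j$ and $x\succ y_1\succ y_2\succ\cdots$. Suppose that $M_{j-1}=\Psi\tilde M$, and put $y=y_j$.

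Since $\operatorname{Hom}(\Delta_y,T_x/M_j)=0=\operatorname{Ext}^1(\Delta_y,T_x)$, we have $\operatorname{Ext}^1(\Delta_y,M_j)=0$. So the connecting map
$$V_j\to\operatorname{Ext}^1(\Delta_y,M_{j-1})=\bigoplus_n\operatorname{Hom}(\tilde\Delta_y\{n\},\tilde M[1])$$
is onto. Hence $V_j$ has a basis each of whose elements maps into a single summand. The extension class of $M_j$ is then the image under $\Psi$ of a morphism $\bigoplus_k\tilde\Delta_y\{n_k\}\to\tilde M[1]$. The cone of this morphism, shifted by $[-1]$, lifts $M_j$. ∎

Let $v$ act on the Grothendieck group $K(\mathcal D)$ by $\{1\}$, and put
$$\chi(F,F')=\sum_{n,k}(-1)^k\dim\operatorname{Hom}(F,F'\{n\}[k])\,v^n.$$
This form is linear in $F$ and antilinear in $F'$. The definitions give $\chi(\tilde\Delta_x,\tilde\nabla_y)=\delta_{xy}$. Define a form on $\mathsf N$, with the same linearity, by $(N_x\mid\bar N_y)=\delta_{xy}$.

**Lemma 7.** There is a linear isomorphism $\iota:\mathsf N\to K(\mathcal D)$ with $\iota(N_x)=[\tilde\Delta_x]$ and $\iota(\bar N_x)=[\tilde\nabla_x]$.

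*Proof.* Let $\theta_\lambda\in\mathcal H$ be Bernstein's elements [L1, §3], normalized by $\theta_\lambda=H_{t_\lambda}$ for antidominant $\lambda$. They satisfy $\theta_\lambda\theta_\mu=\theta_{\lambda+\mu}$. For a simple reflection $s=s_\alpha\in W_f$ they also satisfy
$$\theta_\lambda H_s-H_s\theta_{s\lambda}=(v^{-1}-v)\frac{\theta_\lambda-\theta_{s\lambda}}{1-\theta_\alpha}.\tag{8}$$
Put $o_\lambda=N_e\theta_\lambda$. We show that $o_\lambda\mapsto[\mathcal O_\lambda]$ is the required map.

*Triangularity.* Concatenate reduced words for $u$ and $w_\lambda$ to write $t_\lambda=uw_\lambda=s_1\cdots s_k$. Choose $\eta$ such that $\eta$ and $\eta+\lambda$ are antidominant. Since $H_{ws}=H_wH_s^{\pm1}$,
$$\theta_\lambda=H_{t_\eta}^{-1}H_{t_\eta t_\lambda}=H_{s_1}^{\pm1}\cdots H_{s_k}^{\pm1}.$$
The first $\delta_\lambda$ exponents are $+1$, because $t_\eta$ is shortest in $t_\eta W_f$. As $N_eH_s=-vN_e$ for $s\in W_f$, we get
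$$o_\lambda\in(-v)^{\delta_\lambda}N_{w_\lambda}+\sum_{y<w_\lambda}\mathbb Z[v^{\pm1}]N_y.\tag{9}$$
So $\iota(o_\lambda)=[\mathcal O_\lambda]$ defines an isomorphism. It carries the span of the $N_y$, $y\prec x$, onto $K(\mathcal D_{\prec x})$.

*Isometry.* By (7), the matrix of $b_s$ is symmetric, and $b_s$ commutes with the bar involution. So $b_s$ is self-adjoint for $(\ \mid\ )$, and the adjoint of $H_s$ is $b_s-v^{-1}=H_s^{-1}$. Hence $(o_\lambda\mid o_\mu)=(o_{\lambda-\mu}\mid N_e)$. On the other side, (1) gives
$$\chi(\mathcal O_\lambda,\mathcal O_\mu)=\mathrm{CT}(e^{\lambda-\mu}P),\qquad P=\prod_{\alpha>0}\frac{1-e^{-\alpha}}{1-v^{-2}e^{-\alpha}}.$$
Here $P$ is expanded in powers of $v^{-1}$, and $\mathrm{CT}$ is the coefficient of $e^0$.

Identify $\mathsf N$ with $\mathbb Z[v^{\pm1}][\Lambda]$ by $o_\lambda=e^\lambda$. We must show that the functionals $f\mapsto(f\mid N_e)$ and $f\mapsto\mathrm{CT}(fP)$ agree. By (7), $\mathsf N$ is spanned by the subspaces $\mathsf Nb_s$ with $s\in W_f$, together with the elements $o_\lambda=(-v)^{\delta_\lambda}N_{w_\lambda}$ for antidominant $\lambda$.

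On these $o_\lambda$, both functionals equal 1 if $\lambda=0$ and vanish otherwise. The first functional kills $\mathsf Nb_s$, since $N_eb_s=0$. For the second, (8) gives
$$fb_s=v\,(f-sf)\,\frac{1-v^{-2}e^{-\alpha}}{1-e^{-\alpha}}.$$
So $(fb_s)P$ changes sign under $s$, and its constant term is zero. Thus $\iota$ is an isometry.

*Conclusion.* The shift $(-1)$ acts on $K(\mathcal D)$ by $-v$. So (9) shows that $\iota(N_x)-[\tilde\Delta_x]$ lies in $K(\mathcal D_{\prec x})$. This difference is also left orthogonal to $K(\mathcal D_{\prec x})$, on which $\chi$ is nondegenerate. Hence it is zero. The same argument on the right gives $\iota(\bar N_x)=[\tilde\nabla_x]$. ∎

**Proof of the Main Theorem.** Let $x=w_\lambda$. There are no higher Ext groups from $T_x$ to $\nabla_y$, or from $\Delta_y$ to $T_x$. By (2) and Lemma 6,
$$\operatorname{Hom}(\tilde T_x,\tilde\nabla_y\{n\}[k])=0=\operatorname{Hom}(\tilde\Delta_y,\tilde T_x\{n\}[k])\qquad\text{for }k\ne0.\tag{10}$$
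So $a_y=\chi(\tilde T_x,\tilde\nabla_y)$ and $a'_y=\chi(\tilde\Delta_y,\tilde T_x)$ have nonnegative coefficients. Moreover $a_x=1$, and $a_y(1)=(T_x:\Delta_y)=n_{yx}(1)$.

By Corollary 5 and Lemma 7,
$$[\tilde T_x]-\iota(\tau_x)=\sum_{y\prec x}\big(a_y(v)-n_{yx}(v)\big)[\tilde\Delta_y]=\sum_{y\prec x}\big(a'_y(v^{-1})-n_{yx}(v^{-1})\big)[\tilde\nabla_y].$$
Suppose this element is nonzero, and let $y$ be the largest index that occurs. Its coefficient $\kappa$ is the same in both expansions, since the two bases are related unitriangularly.

Recall that $n_{yx}\in v\mathbb Z[v]$. The first expansion then shows that $\kappa$ has nonnegative coefficients in degrees $\le0$. The second shows the same in degrees $\ge0$. But $\kappa(1)=0$, so $\kappa=0$, a contradiction.

Hence $a_y=a'_y=n_{yx}\in v\mathbb Z[v]$ for all $y\prec x$. Now $(k)[i]=\{-k\}[i+k]$. Together with (10), this shows that the groups
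$$\operatorname{Hom}(\tilde\Delta_y,\tilde T_x(k)[i])\quad\text{and}\quad\operatorname{Hom}(\tilde T_x,\tilde\nabla_y(k)[i])$$
vanish unless $i=-k>0$. By (E), $\tilde T_x\cong E_\lambda(\delta_\lambda)$. Therefore $\Psi(E_\lambda(\delta_\lambda))\cong T_{w_\lambda}$. ∎
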